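\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lev}{lev}

\title{The ordered Ramsey number of a power of a path is quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_n^{\ell}$ be the ordered graph on $[n]$ in which two vertices are adjacent when they differ by at most $\ell$. Balko, Cibulka, Kr\'al and Kyn\v cl asked how fast the ordered Ramsey number $r(P_n^{\ell},P_n^{\ell})$ grows for fixed $\ell$. Mubayi proved that $r(P_n^2,P_n^2)=O(n^{19.487})$, and the best previous bound for fixed $\ell\ge 2$ is $n^{2+o(1)}$. We show that the answer is $\Theta_\ell(n^2)$, and that the constant factor is $2^{\Theta(\ell)}$ uniformly in $n>\ell$. More generally, for all $s>k$ and $n>\ell$ we prove that $r(P_s^k,P_n^{\ell})\le \binom{k+\ell}{k}^{C}\frac{sn}{k\ell}$, which is sharp apart from the value of the absolute constant $C$.
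\end{abstract}

\section{Introduction}

All graphs in this paper have linearly ordered vertex sets, and all copies respect the order. Given such graphs $G$ and $H$, write $r(G,H)$ for the least $N$ such that every red/blue coloring of $\binom{[N]}{2}$ contains a red $G$ or a blue $H$. For cliques this is the classical Ramsey number. For monotone paths, the argument behind the Erd\H os-Szekeres theorem on monotone subsequences~\cite{ES} gives $r(P_s,P_n)=(s-1)(n-1)+1$. We study the graphs that interpolate between these two cases.

\begin{definition}
For $\ell\ge1$, the $\ell$th power $P_n^{\ell}$ of the monotone path is the graph on $[n]$ in which $i$ and $j$ are adjacent if $0<|i-j|\le\ell$. Thus $P_n^1=P_n$ and $P_{\ell+1}^{\ell}=K_{\ell+1}$.
\end{definition}

Every ordered graph with $n$ vertices and bandwidth at most $\ell$ is a subgraph of $P_n^\ell$. Answering a question of Conlon-Fox-Lee-Sudakov~\cite{CFLS}, Balko-Cibulka-Kr\'al-Kyn\v cl~\cite{BCKK} showed that $r(P_n^\ell,P_n^\ell)$ is at most a polynomial in $n$, of degree $O(\ell)$, and they asked for its order of growth. Mubayi~\cite{M} proved that $r(P_n^2,P_n^2)=O(n^{19.487})$. Gishboliner-Jin-Sudakov~\cite{GJS} obtained $O_\ell(n^{4\ell-2})$ for every $\ell$. Gir\~ao-Janzer-Janzer~\cite{GJJ} improved this to $n^{4+o(1)}$ and asked whether $n^{2+o(1)}$ is the truth. This was recently confirmed by Chen-Chen-Ma~\cite{CCM}, who proved that
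\[
r(P_n^\ell,P_n^\ell)\le n^2\,2^{O(\ell+\ell^{1/3}(\log n)^{2/3})}.
\]
They also report a proof of $n^{2+o(1)}$ for fixed $\ell$ in a preprint of Le. Our first result removes the remaining unbounded factor, and so settles the problem from~\cite{BCKK} for every $\ell$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for all $n>\ell\ge1$,
\[
c\,2^{\ell/3}n^2\le r(P_n^\ell,P_n^\ell)\le 2^{C\ell}n^2 .
\]
In particular, $r(P_n^2,P_n^2)=\Theta(n^2)$.
\end{theorem}

The new part is the upper bound; a lower bound of this shape appears in~\cite{CCM}. Our second result allows both the lengths and the powers of the two paths to differ.

\begin{theorem}\label{general}
There is an absolute constant $C$ such that for all $s>k\ge1$ and $n>\ell\ge1$,
\[
\bigl(r(K_{k+1},K_{\ell+1})-1\bigr)\Bigl\lfloor\frac{s-1}{k}\Bigr\rfloor\Bigl\lfloor\frac{n-1}{\ell}\Bigr\rfloor
\;<\;r(P_s^k,P_n^\ell)\;\le\;\binom{k+\ell}{k}^{C}\,\frac{sn}{k\ell}.
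\]
\end{theorem}

As noted in~\cite{GJJ}, the binomial coefficient is at most a constant power of $r(K_{k+1},K_{\ell+1})$, so only the value of $C$ can be improved. The case $s=k+1$ is a clique versus a power of a path. There Mubayi and Suk~\cite{MS} conjectured a bound linear in $n$, which was proved in~\cite{GJS}, and Theorem~\ref{general} recovers the sharp form of this bound from~\cite{GJJ}.

For $q$ colors, the Ramsey number of $P_n^\ell$ is $n^{q+o(1)}$ when $q$ and $\ell$ are fixed~\cite{CCM}. We expect that the error term can be removed here as well, but our proof covers only $q=2$.

\begin{conjecture}
For all $q\ge3$ and $\ell\ge2$ there is $C=C(q,\ell)$ such that every $q$-coloring of the pairs of $[Cn^q]$ contains a monochromatic $P_n^\ell$.
\end{conjecture}

The bounds in~\cite{M,GJJ,CCM} are proved by recursively joining shorter paths, with a loss at each level of the recursion. We return instead to the Erd\H os-Szekeres argument, in which every vertex is assigned its own point of a grid. To a point $(a,b)$ we try to attach a \emph{test}: a bounded family of paths, red of length $a$ or blue of length $b$, one of which is joined in its own color to any later vertex. The points that have a test form a staircase, which grows as we move through $[N]$. Each vertex finds a place on the boundary of the staircase by a binary search. Using the outcomes of the searches, we delete a few vertices and divide the others into classes of bounded size. The main new ideas are Lemma~\ref{trim}, which makes each deletion cheap, and Lemma~\ref{markers}, which lets different scales of the search share their tests and thereby avoids a logarithmic loss.

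We follow~\cite{GJJ} in viewing a power of a path as a sequence of cliques. Lemma~\ref{drc} is standard dependent random choice~\cite{FS}, and its use to join cliques in Lemma~\ref{trim} is close to arguments in~\cite{GJJ}. Lemma~\ref{split} is in the spirit of Gy\'arf\'as's theorem on generalized split graphs~\cite{G}.

\section{Proof of Theorem~\ref{main}}

We begin with the lower bound in Theorem~\ref{general}, which comes from the usual product coloring (compare~\cite{GJS,CCM}). Take consecutive intervals $B_{ij}$, arranged lexicographically, where $1\le i\le\lfloor (s-1)/k\rfloor$ and $1\le j\le\lfloor (n-1)/\ell\rfloor$. Each has $r(K_{k+1},K_{\ell+1})-1$ vertices and is colored with no red $K_{k+1}$ and no blue $K_{\ell+1}$. Color the edges between distinct intervals $B_{ij}$ and $B_{i'j'}$ blue if $i=i'$ and red otherwise.

A red $k$th power of a path meets at most one interval for each $i$. It has at most $k$ vertices in that interval, since any $k+1$ consecutive vertices of the path form a clique. So it has fewer than $s$ vertices. A blue $\ell$th power of a path uses a single value of $i$ and at most $\ell$ vertices of each interval, so it has fewer than $n$ vertices. This proves the lower bound.

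\medskip
{\bf Proof of Theorem~\ref{main}.}
Apply Theorem~\ref{general} with $s=n$ and $k=\ell$. The upper bound follows from $\binom{2\ell}{\ell}\le4^\ell$. For the lower bound, $\lfloor (n-1)/\ell\rfloor\ge n/(2\ell)$, and $r(K_{\ell+1},K_{\ell+1})-1\ge2^{\ell/2-1}$ by Erd\H os's bound $r(K_m,K_m)>2^{m/2}$ for $m\ge3$~\cite{E} (the case $\ell=1$ is trivial). Hence $r(P_n^\ell,P_n^\ell)>2^{\ell/2}n^2/(8\ell^2)$. \qed

\section{Proof of Theorem~\ref{general}}

It remains to prove the upper bound. Fix a red/blue coloring of $\binom{[N]}{2}$ with no red $P_s^k$ and no blue $P_n^\ell$. All implied constants below are absolute. Put
\[
p=\frac{k}{k+\ell},\qquad Q=\bigl\lceil p^{-k}(1-p)^{-\ell}\bigr\rceil,\qquad S=Q^8,\qquad K=Q^{42}.
\]
Then $Q\ge1/(p(1-p))\ge4$. Since $\binom{k+\ell}{k}p^k(1-p)^\ell$ is the largest of the $k+\ell+1$ terms in the expansion of $(p+(1-p))^{k+\ell}$, we also have
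\begin{equation}\label{Q}
\binom{k+\ell}{k}\le Q\le(k+\ell+1)\binom{k+\ell}{k}\le\binom{k+\ell}{k}^3 .
\end{equation}
Call a set \emph{red-free} if it contains no red $K_k$, and \emph{blue-free} if it contains no blue $K_\ell$. By the bound $r(K_k,K_\ell)\le\binom{k+\ell-2}{k-1}$ of~\cite{ES}, a set that is both has fewer than $Q$ vertices. Every definition and lemma below has a mirror image, obtained by exchanging the colors, and we use these freely.

\subsection{Ends and tests}

For sets of vertices, $A<B$ means that every element of $A$ precedes every element of $B$.

\begin{definition}
A \emph{red end} is a red $K_k$. Its \emph{level} $\lev E$ is the largest $a$ for which there are red ends $E_1<\dots<E_a=E$ with all edges between $E_i$ and $E_{i+1}$ red for each $i<a$. We also regard the empty set as a red end of level $0$. Let $\Gamma(E)$ be the set of vertices that come after $E$ and are joined in red to all of $E$. \emph{Blue ends} are defined in the same way from blue copies of $K_\ell$.
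\end{definition}

Note that a red $K_k$ inside $\Gamma(E)$ has level at least $\lev E+1$. A red end of level $a\ge1$ yields a red $P_{ak}^k$. So all red ends have level less than $x$ and all blue ends have level less than $y$, where $x=\lceil s/k\rceil$ and $y=\lceil n/\ell\rceil$. We will prove that
\begin{equation}\label{goal}
N=O(Q^{189}xy),
\end{equation}
which gives the theorem by~\eqref{Q}. After increasing the larger of $x$ and $y$ by a factor of at most $3$, we may assume that $x+y$ is a power of $2$.

\begin{definition}
Let $a,b\ge0$ be integers. A \emph{test} for $(a,b)$ is a family of at most $K$ ends, the red ones of level at least $a$ and the blue ones of level at least $b$, such that for every partition $[N]=A\cup B$, either $A$ contains a red end of the family or $B$ contains a blue one. The integer points of $[0,x]\times[0,y]$ are called \emph{cells}. For $v\in[N]$, let $D_v$ be the set of cells having a test whose ends all lie in $[v-1]$.
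\end{definition}

Each $D_v$ is closed under decreasing a coordinate, and $D_1\subseteq\dots\subseteq D_N$. The empty ends show that $D_v$ contains all cells with $ab=0$. If $a,b\ge1$, then the two trivial partitions show that a test for $(a,b)$ has ends of both colors, so $a<x$ and $b<y$. Thus for all $a,b\ge1$, whether or not $(a,b)$ is a cell, $(a,b)\notin D_v$ means that $(a,b)$ has no test inside $[v-1]$.

For each $z\in D_N$, fix a test for $z$ inside $[v-1]$, where $v$ is least with $z\in D_v$. If $z\in D_v$, then taking $A$ to be the red neighborhood of $v$ shows that this test has an end $E$ with $v\in\Gamma(E)$. Fix one such end and call it the \emph{answer} of $v$ at $z$. For a given $z$ there are at most $K$ possible answers.

\begin{lemma}\label{drc}
Let $X$ be a random subset of a nonempty finite set $Y$, with $\mathbb E|X|\ge\theta|Y|$. Let $\mathcal F$ be a family of $m$-subsets of $Y$, each contained in $X$ with probability at most $1/|Y|$. Then some subset of $Y$ of size at least $\theta^m|Y|-1$ contains no member of $\mathcal F$.
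\end{lemma}

\proof
Intersect $m$ independent copies of $X$. By convexity the intersection has expected size at least $\theta^m|Y|$, and the expected number of members of $\mathcal F$ in it is at most $|Y|^m|Y|^{-m}=1$. Delete a vertex from each of these members.
\qed

\begin{lemma}\label{split}
Suppose that $a,b\ge1$ and $(a,b)\notin D_v$. Then every $W\subseteq[v-1]$ of size $Q^{21}$ has a subset of size at least $Q^{19}$ that either contains no red end of level at least $a$, or contains no blue end of level at least $b$.
\end{lemma}

\proof
Consider only the red ends of level at least $a$ and the blue ends of level at least $b$ that lie in $W$. Such an end \emph{catches} a partition $W=A\cup B$ if it is red and lies in $A$, or is blue and lies in $B$. Start with all $2^{|W|}$ partitions. As long as some end catches more than a $1/|W|$ fraction of the remaining partitions, select it and discard the partitions it catches. Since $2^{|W|}(1-1/|W|)^{|W|^2}<1$, we select at most $|W|^2=K$ ends. They do not form a test for $(a,b)$, so some partitions remain when we stop.

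Let $(A,B)$ be a uniformly random remaining partition. Either $\mathbb E|A|\ge p|W|$ or $\mathbb E|B|\ge(1-p)|W|$. In the first case apply Lemma~\ref{drc} to $A$ and the red ends, and in the second to $B$ and the blue ends. As $p^k$ and $(1-p)^\ell$ are at least $1/Q$, we obtain a set of size at least $Q^{20}-1\ge Q^{19}$.
\qed

\subsection{Thin sets}

\begin{definition}
A set $U$ is \emph{blue-thin at level $j$} if there is no blue end $F$ with $\lev F\ge j$ such that $U\cap\Gamma(F)$ contains a red-free set of size $S$.
\end{definition}

This property passes to subsets and to higher levels, and $[N]$ is blue-thin at level $y$. Our aim is to divide most of $[N]$ into few sets to which the following lemma applies.

\begin{lemma}\label{small}
Let $E$ be a red end and $F$ a blue end. Suppose that $U\subseteq\Gamma(E)\cap\Gamma(F)$ is red-thin at level $\lev E$ and blue-thin at level $\lev F$, and that $(\lev E+1,\lev F+1)\notin D_v$ for all $v\in U$. Then $|U|\le Q^{21}$.
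\end{lemma}

\proof
Otherwise apply Lemma~\ref{split} with $v=\max U$ and a set $W\subseteq U\setminus\{v\}$. Every red $K_k$ in $W$ has level at least $\lev E+1$, and every blue $K_\ell$ in $W$ has level at least $\lev F+1$. So we find a red-free or blue-free subset of $U$ of size $Q^{19}\ge S$, contradicting thinness.
\qed
\bigskip

The next lemma lowers the level at which a set is thin, and merges two thin sets, at bounded cost.

\begin{lemma}\label{trim}
Let $E$ be a red end, $j\ge0$ and $U\subseteq\Gamma(E)$. Suppose that $(\lev E+1,j+1)\notin D_v$ for all $v\in U$, and that $U$ is the union of two sets that are blue-thin at level $j+1$. Then we can delete at most $Q^{21}$ vertices of $U$ so that the rest is blue-thin at level $j$.
\end{lemma}

\proof
Let $v=\max U$. Take a maximal family of disjoint red-free sets $Y\subseteq U\setminus\{v\}$ of size $S$, each lying in $\Gamma(F_Y)$ for some blue end $F_Y$ of level at least $j$. If there are fewer than $Q^{13}$ of them, delete them together with $v$, and we are done. Otherwise keep exactly $Q^{13}$ of them and let $W$ be their union, so $|W|=Q^{21}$. Every blue $K_\ell$ inside one of the sets $Y$ has level at least $j+1$.

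Apply Lemma~\ref{split} to $W$ and $(\lev E+1,j+1)$, obtaining $W'\subseteq W$ with $|W'|\ge Q^{19}$. If $W'$ had no blue end of level at least $j+1$, then it would meet each $Y$ in fewer than $Q$ vertices, giving $|W'|<Q^{14}$. So $W'$ has no red end of level at least $\lev E+1$. As $W'\subseteq\Gamma(E)$, this means that $W'$ is red-free.

Among the red cliques $Z\subseteq W'$ whose common red neighborhood $T$ in $W'$ has size at least $p^{2|Z|}|W'|$, choose a maximal one (the empty clique qualifies). Then $|Z|<k$, so $|T|\ge|W'|/Q^2\ge Q^{17}$, and every vertex of $T$ has fewer than $p^2|T|$ red neighbors in $T$. Let $T_1$ consist of the first $\lfloor|T|/Q\rfloor\ge Q^{16}$ vertices of $T$, and let $T_2=T\setminus T_1$. Since $1/Q\le p(1-p)$, the number of blue neighbors in $T_2$ of any vertex of $T_1$ is at least
\[
(1-1/Q-p^2)|T|\ge(1-p)|T_2| .
\]

One of our sets $Y$ meets $T_1$ in a set $Y'$ of size at least $Q^3$. Let $X$ be the blue neighborhood in $Y'$ of a uniformly random vertex of $T_2$, so $\mathbb E|X|\ge(1-p)|Y'|$. If every blue $K_\ell$ in $Y'$ were contained in $X$ with probability at most $1/|Y'|$, then Lemma~\ref{drc} would give a blue-free subset of $Y'$ of size at least $Q^2-1\ge Q$. This is impossible, because $Y'$ is red-free. Hence some blue $K_\ell$ in $Y'$, say $F$, satisfies
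\[
|T_2\cap\Gamma(F)|\ge\frac{|T_2|}{|Y'|}\ge\frac{Q^{17}}{2S}\ge2S .
\]
Now $\lev F\ge j+1$ and $T_2\cap\Gamma(F)$ is red-free. One of the two thin sets contains at least $S$ of its vertices, a contradiction.
\qed
\bigskip

The following notation keeps track of repeated applications of Lemma~\ref{trim}.

\begin{definition}
A \emph{blue gate} is a triple $(j,E,t)$ consisting of a \emph{rank} $j\in\{0,\dots,y\}$, a red end $E$, and a \emph{tag} $t\in\{0,1,2,\dots\}\cup\{\infty\}$. A \emph{blue route} for a vertex $v$ is a finite sequence of blue gates, starting with $(y,\emptyset,0)$, such that
\begin{itemize}
\item[(R1)] from each gate to the next, either the rank drops by one, or the rank stays the same and the tag increases;
\item[(R2)] each gate $(j,E,t)$ of the sequence satisfies $v\in\Gamma(E)$ and $(\lev E+1,j+1)\notin D_v$.
\end{itemize}
\emph{Red routes} are the mirror image. They start with $(x,\emptyset,0)$, and their gates $(i,F,t)$ have a blue end $F$ with $v\in\Gamma(F)$ and $(i+1,\lev F+1)\notin D_v$. Once every vertex has been given its routes, a \emph{link} is an ordered pair of gates that are consecutive in at least one route.
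\end{definition}

\begin{lemma}\label{routing}
Suppose that every vertex is given a blue route, and that these routes have $M$ links in total. Then we can delete at most $Q^{21}M$ vertices so that, for every gate $(j,E,t)$, the remaining vertices whose routes contain it form a set that is blue-thin at level $j$.
\end{lemma}

\proof
Treat the gates in order of decreasing rank, and within a rank in order of increasing tag. By (R1), every route follows this order. Nothing needs to be done at $(y,\emptyset,0)$. At any other gate $(j,E,t)$, divide the remaining vertices whose routes contain it into classes according to their preceding gate. That gate has rank $j$ or $j+1$ and has already been treated, so each class is blue-thin at level $j+1$. Starting from the empty set, add the classes one at a time and apply Lemma~\ref{trim} after each addition, as (R2) allows. The resulting set is blue-thin at level $j$, and we have deleted at most $Q^{21}$ vertices for each link into the gate.
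\qed

\subsection{The staircase}

This subsection uses only the shapes of the sets $D_v$. We think of $v$ as time, and often omit it from the notation. A cell $(a,b)$ lies in \emph{column} $a$ and \emph{row} $b$. Let $h_a=\max\{b:(a,b)\in D_v\}$ for $0\le a\le x$, and put $h_{x+1}=0$. A \emph{rim cell} is a cell $(a,b)\in D_v$ with $(a+1,b+1)\notin D_v$, or equivalently with $h_{a+1}\le b\le h_a$.

For $0\le u\le x+y$, \emph{line} $u$ consists of the cells with $a-b=u-y$. It contains exactly one rim cell, which we denote by $z_u=(a_u,b_u)$. We have $z_0=(0,y)$ and $z_{x+y}=(x,0)$, and each difference $z_{u+1}-z_u$ is $(1,0)$ or $(0,-1)$. As time passes, $z_u$ moves upward along its line, taking at most $\min(x,y)+1$ values. Cells are compared coordinatewise, and distances are measured in the maximum norm.

\begin{lemma}\label{markers}
We can give each cell $z$ a weight $\rho(z)\ge1$, with $\sum_z\rho(z)=O(xy)$, and choose at each time a rim cell in every column and in every row, called its \emph{marker}, so that the following hold.
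\begin{itemize}
\item[\rm(a)] The marker of column $a$ has weight at least $h_a-h_{a+1}$. During the times at which a given cell of column $a$ is a rim cell, the marker takes at most two values. The mirror statements hold for rows.
\item[\rm(b)] At each time $v$ and for all $u<u'$, there is $z\in D_v$ such that $u'-u\le22\rho(z)$, both $z_u$ and $z_{u'}$ are within distance $23\rho(z)$ of $z$, and one of the following holds: $z\ge(a_u,b_{u'})$, or $z$ is the marker of column $a_{u'}$, or $z$ is the marker of row $b_u$.
\end{itemize}
\end{lemma}

\proof
Start with weight $1$ on every cell. Consider a dyadic interval $I=\{a,\dots,a+\lambda-1\}\subseteq[0,x]$, where $\lambda$ is a power of $2$ that divides $a$. Its \emph{drop} is $\delta(I)=h_a-h_{a+\lambda}$. We maintain a number $\beta$ with
\[
h_{a+\lambda}\le\beta\le h_a,
\]
and call $(a,\beta)\in D_v$ the marker of $I$. Initially $\beta=h_a$. Whenever $h_{a+\lambda}$ exceeds $\beta$, we reset $\beta$ to the current value of $h_a$. The marker of column $a$ is the marker of $\{a\}$.

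Let $\beta_1<\dots<\beta_m$ be the values taken by $\beta$, and put $\beta_0=0$ and $\beta_{m+1}=y$. While $\beta=\beta_i$, we have $h_{a+\lambda}\ge\beta_{i-1}$ and $h_a\le\beta_{i+1}$. Add $\sqrt\lambda\,(\beta_{i+1}-\beta_{i-1})$ to the weight of $(a,\beta_i)$ for $1\le i\le m$. Then at all times the marker of $I$ has weight at least $\sqrt\lambda\,\delta(I)$. The weight added on behalf of $I$ is at most $2y\sqrt\lambda$, and there are at most $(x+1)/\lambda$ dyadic intervals of length $\lambda$. Summing over all $\lambda$ gives $O(xy)$. Carry out the mirror construction for intervals of rows.

To finish (a), suppose that the marker of column $a$ is reset while $(a,b)$ is a rim cell. It moves to height $h_a\ge b$, so it is not reset again as long as $h_{a+1}\le b$.

For (b), note that $(a_{u'}-a_u)+(b_u-b_{u'})=u'-u$. By symmetry assume that $b_u-b_{u'}\ge(u'-u)/2$. Partition $\{a_u,\dots,a_{u'}-1\}$ into dyadic intervals, at most two of each length, and add the interval $\{a_{u'}\}$. The drops of these intervals sum to
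\[
h_{a_u}-h_{a_{u'}+1}\ge b_u-b_{u'}\ge(u'-u)/2 .
\]
Since $3\sum_{i\ge0}2^{-i/2}<11$, one of them, say $I=\{a,\dots,a+\lambda-1\}$, satisfies $\sqrt\lambda\,\delta(I)\ge(u'-u)/22$. Let $z=(a,\beta)$ be its marker, so $u'-u\le22\rho(z)$. If $I=\{a_{u'}\}$, then $z$ is the marker of column $a_{u'}$. Otherwise $\beta\ge h_{a+\lambda}\ge h_{a_{u'}}\ge b_{u'}$, so $z\ge(a_u,b_{u'})$.

Finally, $a_u\le a\le a_{u'}$. Also $h_a\ge b_{u'}$ and $h_{a+\lambda}\le h_{a_u+1}\le b_u$, so the interval $[h_{a+\lambda},h_a]$, which contains $\beta$, meets $[b_{u'},b_u]$. Hence $z_u$ and $z_{u'}$ are within distance $\delta(I)+u'-u\le23\rho(z)$ of $z$.
\qed
\bigskip

The \emph{state} of line $u$ consists of $z_u$ and the markers of its column and row. By Lemma~\ref{markers}(a), the state of a line changes $O(\min(x,y))$ times in all, and it never returns to an earlier value.

A \emph{window} with \emph{step} $g$ is an interval $[u,u']\subseteq[0,x+y]$ with integer endpoints such that either $u'-u\in\{1,2\}$ and $g=1$, or $g$ is a power of $2$ dividing $u$ and $u'$, and $u'-u\in\{3g,4g\}$. Its \emph{special lines} are $u$, $u+g$, $u'-g$ and $u'$. The interval $[0,x+y]$ is a window. If $[u,u']$ is a window, then each of $[u+g,u']$ and $[u,u'-g]$ is a window or a single point.

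At each time we assign to each window a cell $z=(\alpha,\beta)\in D_v$, its \emph{probe}, as follows. If $u'-u\le2$, take $z=(a_{u+1},b_{u'-1})$, which is one of $z_u$ and $z_{u+1}$. Otherwise take the cell given by Lemma~\ref{markers}(b) for the lines $u+g<u'-g$, and keep this cell until the state of a special line changes. Thus the probe is determined by the window and the states of its special lines. At all times,
\begin{itemize}
\item[(P1)] $(\alpha+1,b_{u+g}+1)\notin D_v$ and $(a_{u'-g}+1,\beta+1)\notin D_v$;
\item[(P2)] the rim cells of the four special lines are within distance $45\rho(z)$ of $z$.
\end{itemize}
Indeed, (P1) is immediate if $z\ge(a_{u+g},b_{u'-g})$, which includes the case $u'-u\le 2$. If $z$ is the marker of column $a_{u'-g}$, then the first statement holds because $\alpha\ge a_{u+g}$, and the second because $z$ is a rim cell. The case of a row marker is symmetric. Property (P2) is clear for $u'-u\le2$, and otherwise follows from Lemma~\ref{markers}(b) and $g\le(u'-g)-(u+g)\le22\rho(z)$.

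\subsection{Choosing the routes}

We now give each vertex $v$ a blue route, a red route and two \emph{final ends}, a red end $E_v$ and a blue end $F_v$, such that
\begin{itemize}
\item[(F)] $v\in\Gamma(E_v)\cap\Gamma(F_v)$ and $(\lev E_v+1,\lev F_v+1)\notin D_v$; the last gate of the red route has rank at most $\lev E_v$; and the last gate of the blue route has rank at most $\lev F_v$.
\end{itemize}
All rim cells, markers and probes are taken at time $v$, and all answers are those of $v$.

\medskip
{\bf The search.} Start with the window $[0,x+y]$ and with the routes consisting of their initial gates. In round $t=1,2,\dots$ we have a window $[u,u']$ with step $g$. The blue route currently ends at rank $b_u$, and the red route at rank $a_{u'}$. Look at the answer at the probe of the window.
\begin{itemize}
\item If it is a red end $E$, append to the blue route the gates $(j,E,0)$ for $j=b_u-1,\dots,b_{u+g}$ (there may be none), followed by $(b_{u+g},E,t)$. Pass to $[u+g,u']$.
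\item If it is a blue end $F$, append to the red route the gates $(i,F,0)$ for $i=a_{u'}-1,\dots,a_{u'-g}$, followed by $(a_{u'-g},F,t)$. Pass to $[u,u'-g]$.
\end{itemize}
Condition (R1) is clear, and (R2) follows from (P1). The search stops when the interval is a single point $w$. Write $z_w=(a,b)$. The blue route now ends at rank $b$, and the red route ends with a gate $(a,F,t)$. By (R2), $\lev F\ge h_{a+1}$.

\medskip
{\bf The completion.} Suppose that the answer at $(a,b)$ is red; if it is blue, use the mirror image of what follows. Look at the answer at the marker of column $a$.

\emph{Case 1: it is a red end $E^*$.} Then $\lev E^*\ge a$. Append to the blue route the gates $(j,E^*,0)$ for $j=b-1,\dots,\lev F$, or nothing if $\lev F\ge b$. Put $E_v=E^*$ and $F_v=F$.

\emph{Case 2: it is a blue end $F^*$.} Then $\lev F^*\ge h_{a+1}$, since the marker is a rim cell. Append $(a,F^*,\infty)$ to the red route. Let $c$ be the least integer in $[h_{a+1},b]$ such that the answer $E^{(j)}$ at $(a,j)$ is red for all $c\le j\le b$. Append to the blue route the gates $(j,E^{(j)},\infty)$ for $j=b,\dots,c$, and put $E_v=E^{(c)}$. If $c=h_{a+1}$, put $F_v=F^*$. Otherwise the answer at $(a,c-1)$ is blue; let $F_v$ be this answer, and append one more gate $(c-1,E^{(c)},\infty)$ to the blue route.

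In both cases, every red end used in the completion has level at least $a$. Every blue end used has level at least $h_{a+1}$, and every new blue gate has rank at least $h_{a+1}$. Since $(a+1,h_{a+1}+1)\notin D_v$, conditions (R2) and (F) follow. Condition (R1) holds because all tags in the search are finite.

\subsection{Counting}

The \emph{type} of $v$ consists of the last gates of its two routes and its two final ends.

\begin{lemma}\label{count}
The routes have $O(K^4xy)$ links, and there are $O(K^4xy)$ types.
\end{lemma}

\proof
A \emph{move} is the record of one round of a search: the window, the states of its special lines, and the answer. It determines the gates appended in that round, because the round number is determined by the length of the window. Call two moves, possibly equal, \emph{neighbors} if some vertex makes both and their windows share a special line.

A line $w$ is special for $O(1)$ windows of each step $g$ dividing $w$, and for no others. So it is special for $O(1+\nu(w))$ windows, where $2^{\nu(w)}$ is the largest power of $2$ that divides both $w$ and $x+y$. The number of pairs of windows sharing a special line is therefore
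\[
O\Bigl(\sum_{w=0}^{x+y}(1+\nu(w))^2\Bigr)=O(x+y).
\]
For each such pair, the list of states of the at most eight special lines takes $O(\min(x,y))$ values over time. This list determines the two probes, and each probe has at most $K$ answers. Hence there are $O(K^2xy)$ pairs of neighboring moves.

By symmetry it suffices to count the following links and types.

(i) \emph{Links from $(j+1,E,0)$ to $(j,E,0)$ within one round of the search or within Case~1.} Here $E$ is an answer at a cell $z=(\alpha,\beta)$ with $|j-\beta|\le45\rho(z)$. In the search this follows from (P2). In Case~1 it follows from Lemma~\ref{markers}(a), as $j$ and $\beta$ both lie in $[h_{a+1},h_a]$. So there are $O(K\sum_z\rho(z))=O(Kxy)$ such links.

(ii) \emph{The other links of blue routes created in the search.} Such a link is determined by one move with a red answer, or by two such moves of a vertex with no red answer between them. In the latter case the line $u+g$ of the first window is the line $u$ of the second, so the moves are neighbors. This gives $O(K^2xy)$ links.

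(iii) \emph{The first link added to either route in the completion, and the types in Case~1.} The final line $w$ is special for the last move with a red answer and for the last move with a blue answer. At least one of these moves exists, and if both do, then they are neighbors. They determine the state of $w$ and the last gates of both routes at the end of the search. The links and types in question are determined by these moves and by the answers at $z_w$ and at the marker of its column. This gives $O(K^4xy)$ possibilities.

(iv) \emph{The other links in Case~2.} Each is determined by a cell $(a,j)$ and the answers at $(a,j)$ and $(a,j-1)$. This gives $O(K^2xy)$ links.

(v) \emph{The types in Case~2.} Such a type is determined by the cell $(a,c)$, the marker of column $a$, and the ends $E^{(c)}$, $F^*$ and $F_v$, together with whether $c=h_{a+1}$. Since $(a,c)$ is a rim cell, Lemma~\ref{markers}(a) leaves at most two possibilities for the marker. Each of the three ends is an answer at $(a,c)$, at $(a,c-1)$ or at the marker. This gives $O(K^3xy)$ types.
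\qed
\bigskip

{\bf Proof of Theorem~\ref{general}.}
Apply Lemma~\ref{routing} to the blue routes and its mirror image to the red routes. By Lemma~\ref{count}, this deletes $O(Q^{21}K^4xy)$ vertices. Let $U$ be the set of remaining vertices of one type, with final ends $E$ and $F$. All its vertices share the last gate of the red route and the last gate of the blue route. So by (F), the set $U$ is red-thin at level $\lev E$ and blue-thin at level $\lev F$, and it satisfies the other hypotheses of Lemma~\ref{small}. Thus $|U|\le Q^{21}$. There are $O(K^4xy)$ types, and therefore
\[
N=O(Q^{21}K^4xy)=O(Q^{189}xy).
\]
This is~\eqref{goal}. Since $xy=O(sn/(k\ell))$ and $\binom{k+\ell}{k}\ge2$, the upper bound follows from~\eqref{Q}. \qed

\end{document}
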